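\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title{Sparse saturated simple and 2-simple topological graphs:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-simple} if no two edges share more than
$k$ points, and it is \emph{saturated} if every further edge would destroy
this property. Hajnal, Igamberdiev, Rote, and Schulz constructed saturated
drawings with $n$ vertices and at most $7n$ edges for $k=1$, and at most
$14.5n$ edges for $k=2$. We prove both results by one short argument, which
gives the better bounds $5.5n$ and $13n$. The vertices are arranged in layers
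of four or nine, and consecutive layers are joined by complete bipartite
graphs. An induction along the layers shows that no edge can skip a layer.
\end{abstract}

\section{Introduction}

A \emph{topological graph} is a finite graph, without loops or multiple edges,
that is drawn in the plane. Its vertices are distinct points, and each edge is
a simple curve that joins its two endpoints and avoids the other vertices. Two
edges share finitely many points, each of which is a common endpoint or a
proper crossing. If they never share more than $k$ points, the topological
graph is \emph{$k$-simple}, and for $k=1$ it is called \emph{simple}. Note
that a common endpoint counts as one of the $k$ points.

A $k$-simple topological graph is \emph{saturated} if no two non-adjacent
vertices can be joined by a new edge so that the drawing stays $k$-simple.
We write $s_k(n)$ for the least number of edges of such a graph on $n$
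vertices. The corresponding question for abstract graphs with a forbidden
subgraph goes back to Erd\H{o}s, Hajnal, and Moon~\cite{ehm}; see~\cite{ffs}
for a survey.

Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{kprt} proved that $s_k(n)$
is linear in $n$. For $n\ge4$ their lower bounds are $s_1(n)\ge1.5n$ and
$s_k(n)\ge n$. Hajnal, Igamberdiev, Rote, and Schulz~\cite{hirs} lowered the
upper bounds for $k=1,2$ to what are, to our knowledge, the best previous
values; see Table~\ref{tab:results}. They treat the two cases separately. For
$k=1$ they build ``belts'' that no new edge can traverse, determine the
possible neighbors of each type of vertex, and handle general $n$ by cloning
vertices. For $k=2$ they bring curves in a grid into a normal form, and then
show by a case analysis that a configuration of nine edges cannot be traversed.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
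 & $k=1$ & $k=2$\\ \hline
Kyn\v{c}l et al.~\cite{kprt} & $17.5n$ & $16n$\\
Hajnal et al.~\cite{hirs} & $7n$ & $14.5n$\\
this paper & $\mathbf{5.5n}$ & $\mathbf{13n}$
\end{tabular}
\caption{Upper bounds on $s_k(n)$.}
\label{tab:results}
\end{table}

\paragraph{Our contribution.}
We show that $s_1(n)\le5.5n$ (Sect.~\ref{sec:simple}) and $s_2(n)\le13n$
(Sect.~\ref{sec:2simple}) for every $n\ge1$. This contains both main results
of~\cite{hirs}. Their corollary that $s_k(n)\le14.5n$ for all $k$ follows, as
it does there, from the bounds of~\cite{kprt} for $k\ge3$.

The proof is short because it needs no impassable obstacle. A new edge already
meets all edges at its starting vertex. We arrange that this forces it, in the
next layer, to cross all edges that leave some vertex of that layer to the
right. This vertex then plays the part of the starting vertex, and the argument
repeats until it yields a contradiction at the other end of the new edge. The
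only calculation is a count of crossings with four curves on a cylinder.

Several ingredients are borrowed. Drawings on a cylinder, grid-blocks, cables
of parallel edges, and the selection of one edge from each cable come
from~\cite{kprt}. So does the idea, used in Sect.~\ref{sec:2simple}, of forcing
some crossings first and adding a grid-block behind them. Layers and the use of
the edges at the two ends of a new edge as obstacles appear in~\cite{hirs}. Our
configuration for $k=1$ is the ``crossing-forcing configuration''
of~\cite{kprt}, viewed as a drawing of $K_{2,4}$ into which a certain edge
cannot be inserted. Such a drawing was given by Arroyo, Derka, and
Parada~\cite{adp}, who extended an example of Kyn\v{c}l~\cite{k}. What is new
here is the complete bipartite connection between the layers and the induction
that it makes possible. We prove everything that we use.

\section{Saturated simple topological graphs with few edges}
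\label{sec:simple}

\begin{theorem}\label{thm:simple}
For every $n\ge1$ we have $s_1(n)\le5.5n$.
\end{theorem}

We describe the construction for a general $k$, so that it can be used again
in Sect.~\ref{sec:2simple}. The number of vertices in a layer is denoted
by~$r$.

We draw on the cylinder $\R\times(\R/r\Z)$, with coordinates $(x,y)$, which we
identify with the plane minus a point. A \emph{block} is the closed annulus
that lies over an interval of $x$-values. A \emph{transversal} of a block is a
simple curve in the block that joins its left boundary circle to its right one.
Every simple curve in the plane that leads from the left of a block to the
right of it contains a transversal.

\subsection{The grid-block}

Let $t$ be a positive integer. In the block $0\le x\le1$, the \emph{straight
track} at position $a$ is the curve $y=a$, and the \emph{track with $t$ turns}
at position $b$ is the curve $y=b+trx$. Each track ends at the position where
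it starts. If $a\not\equiv b\pmod r$, these two tracks cross exactly $t$ times.
We use the same terms in translates of this block. The next lemma is a special
case of an observation on grid-blocks in~\cite{kprt}.

\begin{lemma}\label{lem:grid}
Take two straight tracks and two tracks with $t$ turns, at four distinct
positions where the two kinds alternate around the cylinder. Then every
transversal meets these tracks at least $2t-1$ times, summed over the four
tracks.
\end{lemma}

\begin{proof}
Lift everything to the strip $[0,1]\times\R$. The tracks become the lines
$y=a$ for $a\in A$ and $y-trx=b$ for $b\in B$. The sets $A$ and $B$ have period
$r$, each has two points per period, and their points alternate. Let the lifted
transversal run from $(0,p)$ to $(1,q)$. Along it, $y$ takes all values in the
closed interval $I$ between $p$ and $q$, and $y-trx$ takes all values in the
closed interval $J$ between $p$ and $q-tr$. Since $I\cup J$ covers $[q-tr,q]$,
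it contains at least $4t$ points of $C=A\cup B$. By alternation, the number of
meetings is at least
\[
|I\cap A|+|J\cap B|\ \ge\ \frac{|I\cap C|-1}{2}+\frac{|J\cap C|-1}{2}
\ \ge\ 2t-1.\qedhere
\]
\end{proof}

\subsection{A blocking configuration}

Consider a block with $r$ vertices in its interior. Suppose that each vertex
is joined to the left boundary by a simple curve, its \emph{left arm}, and to
the right boundary by another one, its \emph{right arm}. The arms are drawn in
the block like edges of a topological graph, they meet the boundary only in
their $2r$ distinct ends, and no three pass through one crossing. We call this
a \emph{$k$-blocking configuration} if
\begin{enumerate}[label=(B\arabic*),itemsep=0ex,leftmargin=3em]
\item the right arms are pairwise disjoint,
\item two left arms share at most $k-1$ points,
\item a left arm and a right arm share at most $k$ points, and
\item every transversal shares at least $k$ points with some arm.
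\end{enumerate}

\begin{lemma}\label{lem:four}
There is a $1$-blocking configuration with four vertices.
\end{lemma}

\begin{proof}
Let $r=4$. In the block $-1\le x\le2$, draw tracks at the positions $0,1,2,3$.
They are straight, except that tracks $1$ and $3$ make one turn over $[0,1]$;
see Fig.~\ref{fig:four}. Put a vertex on tracks $1$ and $3$ at $x=0$, and on
tracks $0$ and $2$ at $x=1$. Each vertex cuts its track into its two arms. The
only crossings are those of the left arms $0,2$ with the right arms $1,3$, one
for each pair. This gives (B1)--(B3), and (B4) is Lemma~\ref{lem:grid} with
$t=1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=0.7cm]
\begin{scope}
\clip (-1,-0.5) rectangle (2,3.5);
\foreach \h in {0,2}{
  \draw[blue] (-1,\h)--(1,\h);
  \draw[red,very thick] (1,\h)--(2,\h);}
\foreach \h in {-3,-1,1,3}{
  \draw[blue] (-1,\h)--(0,\h);
  \draw[red,very thick] (0,\h)--(1,\h+4)--(2,\h+4);}
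\end{scope}
\draw[dotted] (-1,-0.5)--(2,-0.5) (-1,3.5)--(2,3.5);
\draw[gray] (-1,-0.5)--(-1,3.5) (2,-0.5)--(2,3.5);
\foreach \h in {1,3}{\fill (0,\h) circle (2.2pt);}
\foreach \h in {0,2}{\fill (1,\h) circle (2.2pt);}
\foreach \h in {0,...,3}{\node[left] at (-1,\h) {\small $\h$};}
\foreach \h in {0,1}{\node[below] at (\h,-0.5) {\small $x=\h$};}
\end{tikzpicture}
\caption{A $1$-blocking configuration. Left arms are thin and blue, right arms
are thick and red, and the dotted sides are identified.}
\label{fig:four}
\end{figure}

\subsection{The graph $G$}

Fix a $k$-blocking configuration with $r$ vertices. Place disjoint copies
$Z_1,\dots,Z_m$ of its block on the cylinder, from left to right. The vertices
in $Z_i$ form the \emph{layer} $V_i$. We will join every vertex of $V_i$ to
every vertex of $V_{i+1}$.

Replace each arm by a \emph{cable} of $r$ \emph{strands}. The strands start at
the vertex of the arm, are otherwise disjoint, and run closely along the arm to
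the boundary. Strands of different cables meet once for each common point of
their arms. Thus, \emph{any choice of one strand from each cable of $Z_i$ is a
homeomorphic copy of the blocking configuration}.

Cut open the gap between $Z_i$ and $Z_{i+1}$, away from the cables, to obtain
a rectangle. On both of its vertical sides, number the cables from bottom to
top, and number the strands within each cable in the same way. For
$1\le p,q\le r$, draw a straight segment from strand $q$ of cable $p$ of $Z_i$
to strand $p$ of cable $q$ of $Z_{i+1}$. Two segments cross at most once. If
they have the same $p$ or the same $q$, their ends come in the same order on
both sides, and they do not cross.

Each segment, together with its two strands, is an edge. Discard the unused
strands on the left of $Z_1$ and on the right of $Z_m$. Finally, we allow
vertices of the outer layers $V_1$ and $V_m$ to be deleted, along with their
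edges. Let $G$ be any topological graph obtained in this way.

\begin{lemma}\label{lem:ksimple}
The topological graph $G$ is $k$-simple.
\end{lemma}

\begin{proof}
Two edges that join different pairs of layers can meet only in the block of a
common layer. There, one is a left strand and the other a right strand, so (B3)
applies.

Now take two edges between $V_i$ and $V_{i+1}$. If they have the same endpoint
in $V_{i+1}$, they meet nowhere else, by (B1). Otherwise they share at most
$k-1$ points in $Z_{i+1}$, by (B2). By (B1), they share at most one further
point: a common endpoint in $V_i$ or a crossing in the gap, but never both.
\end{proof}

\begin{lemma}\label{lem:skip}
In a $k$-simple topological graph that contains $G$, no edge joins $V_i$ to
$V_j$ with $j\ge i+2$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is such an edge, from $u\in V_i$ to $w\in V_j$. Call a
vertex $v\in V_\ell$ \emph{exhausted} if every edge of $G$ from $v$ to
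$V_{\ell+1}$ shares at least $k$ points with $\gamma$ inside $Z_\ell$. We show
by induction that each layer $V_\ell$ with $i<\ell<j$ has an exhausted vertex.

If $\ell=i+1$, let $v=u$. Otherwise let $v$ be an exhausted vertex of
$V_{\ell-1}$. In both cases, each of the $r$ edges from $v$ to $V_\ell$ meets
$\gamma$ in $Z_{\ell-1}$, and hence shares fewer than $k$ points with $\gamma$
in $Z_\ell$. These edges supply one strand from each left cable of $Z_\ell$.
If no vertex of $V_\ell$ were exhausted, each right cable of $Z_\ell$ would
also contain a strand that shares fewer than $k$ points with $\gamma$. These
$2r$ strands would form a copy of the blocking configuration. Since $\gamma$
contains a transversal of $Z_\ell$, this contradicts (B4), and the induction is
complete.

So there is an exhausted vertex $v\in V_{j-1}$. The edge $vw$ shares at least
$k$ points with $\gamma$ in $Z_{j-1}$, and it also shares the endpoint $w$.
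This contradicts $k$-simplicity.
\end{proof}

\begin{lemma}\label{lem:count}
If there is a $k$-blocking configuration with $r$ vertices, then
$s_k(n)\le(3r-1)n/2$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Build $G$ with $m=\lceil n/r\rceil$ layers, deleting $mr-n$ vertices of $V_m$.
It is $k$-simple by Lemma~\ref{lem:ksimple}. Add edges until it is saturated.
By Lemma~\ref{lem:skip}, the neighbors of a vertex lie in its own layer and in
the two adjacent layers, so all degrees are at most $3r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:four}, we can apply Lemma~\ref{lem:count} with $k=1$ and
$r=4$.
\end{proof}

\section{Saturated 2-simple topological graphs with few edges}
\label{sec:2simple}

\begin{theorem}\label{thm:2simple}
For every $n\ge1$ we have $s_2(n)\le13n$.
\end{theorem}

This follows from Lemma~\ref{lem:count} with $k=2$ and $r=9$, once we have the
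following configuration.

\begin{lemma}\label{lem:nine}
There is a $2$-blocking configuration with nine vertices.
\end{lemma}

\begin{proof}
Let $r=9$. In the block $-1\le x\le4$, draw tracks at the positions
$0,\dots,8$; see Fig.~\ref{fig:nine}. They are straight, except that
\begin{itemize}[itemsep=0ex]
\item over $[0,1]$, tracks $1,4,7$ make one turn, and
\item over $[2,3]$, tracks $0,3,6$ make two turns.
\end{itemize}
Put a vertex on tracks $0,3,6$ at $x=2$, and on the other six tracks at $x=3$.
Again, each vertex cuts its track into its two arms. Over $[0,1]$ there are
only left arms, and any two of them cross at most once. Over $[2,3]$, the right
arms $0,3,6$ cross each of the six straight left arms twice. There are no other
crossings, so (B1)--(B3) hold.

For (B4), let $\gamma$ be a transversal. The tracks $0,3,6$ separate the
remaining ones into the pairs $\{1,2\}$, $\{4,5\}$, $\{7,8\}$. Over $[0,1]$,
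the four tracks of any two pairs are alternately turning and straight, so
$\gamma$ meets one of them by Lemma~\ref{lem:grid}. Therefore $\gamma$ meets,
over $[0,1]$, two left arms $a$ and $b$ from different pairs.

Let $c$ and $d$ be the two right arms among $0,3,6$ whose positions are next to
the pair of $a$. Then the positions of $c,a,d,b$ come in this cyclic order. By
Lemma~\ref{lem:grid} with $t=2$, the curve $\gamma$ meets these four arms at
least three times over $[2,3]$. Altogether it meets them at least five times,
so it shares two points with one of them.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=0.48cm]
\begin{scope}
\clip (-1,-0.5) rectangle (4,8.5);
\foreach \h in {2,5,8}{
  \draw[blue] (-1,\h)--(3,\h);
  \draw[red,very thick] (3,\h)--(4,\h);}
\foreach \h in {-8,-5,-2,1,4,7}{
  \draw[blue] (-1,\h)--(0,\h)--(1,\h+9)--(3,\h+9);
  \draw[red,very thick] (3,\h+9)--(4,\h+9);}
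\foreach \h in {-18,-15,-12,-9,-6,-3,0,3,6}{
  \draw[blue] (-1,\h)--(2,\h);
  \draw[red,very thick] (2,\h)--(3,\h+18)--(4,\h+18);}
\end{scope}
\draw[dotted] (-1,-0.5)--(4,-0.5) (-1,8.5)--(4,8.5);
\draw[gray] (-1,-0.5)--(-1,8.5) (4,-0.5)--(4,8.5);
\foreach \h in {0,3,6}{\fill (2,\h) circle (2pt);}
\foreach \h in {1,2,4,5,7,8}{\fill (3,\h) circle (2pt);}
\foreach \h in {0,...,8}{\node[left] at (-1,\h) {\small $\h$};}
\foreach \h in {0,...,3}{\node[below] at (\h,-0.5) {\small $x=\h$};}
\end{tikzpicture}
\caption{A $2$-blocking configuration, drawn as in Fig.~\ref{fig:four}.}
\label{fig:nine}
\end{figure}

\section{Local saturation}

Hajnal et al.~\cite{hirs} also ask how small the degree of a vertex in a
saturated drawing can be. They obtain degree $4$ for simple drawings and degree
$12$ for 2-simple drawings. The graph $G$ recovers the first value and lowers
the second.

\begin{observation}
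For $n\ge5$, some saturated simple topological graph on $n$ vertices has a
vertex of degree~$4$. For $n\ge10$, some saturated 2-simple topological graph
on $n$ vertices has a vertex of degree~$9$.
\end{observation}

\begin{proof}
Take $r=4$ or $r=9$, respectively. Build $G$ on $n$ vertices with a single
vertex in $V_1$, and saturate it. Since $n>r$, the layer $V_2$ has $r$
vertices. By Lemma~\ref{lem:skip}, they are the only neighbors of the vertex
in~$V_1$.
\end{proof}

\end{document}
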